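\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title[The Buchdahl bound for stable elastic stars]{Causality and radial stability imply the Buchdahl bound for elastic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

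\begin{document}

\begin{abstract}
We prove that a static, spherically symmetric elastic body in general relativity obeys Buchdahl's inequality $M/R<4/9$ if it is radially stable and its wave speeds, in every direction, are real and at most the speed of light. The energy density is nonnegative, but we assume no particular equation of state, no isotropy or sign of the pressures, and no monotonicity of the density. For nonnegative radial pressure we improve the bound to $7/16$, and we construct a causal, radially stable body with $M/R>0.433$. Earlier bounds of this kind concerned perfect fluids, thin shells, or numerically computed families of particular materials.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a static, spherically symmetric body of area radius $R$ in general relativity, with vacuum outside. In units where Newton's constant and the speed of light equal $1$, the metric is $-N^2\mathrm{d}t^2+(1-\frac{2m}{r})^{-1}\mathrm{d}r^2+r^2\mathrm{d}\Omega^2$, and the Einstein equations read
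\begin{equation}\label{e:TOV}
\begin{cases}
m'=4\pi r^2\rho,\qquad \dfrac{N'}{N}=\dfrac{m+4\pi r^3p_r}{r(r-2m)},\\[2mm]
p_r'=\dfrac2r(p_\perp-p_r)-(\rho+p_r)\dfrac{N'}{N},\\[2mm]
m(0)=0,\qquad p_r(R)=0,\qquad N(R)=\sqrt{1-2M/R}.
\end{cases}
\end{equation}
Here $\rho$ is the energy density, $p_r$ and $p_\perp$ are the radial and tangential pressures, and $M=m(R)$ is the total mass. Buchdahl \cite{Buchdahl} showed that $M/R<\frac49$ when $p_r=p_\perp$ and $\rho$ is nonincreasing. Without these hypotheses, $M/R$ can come arbitrarily close to the black hole value $\frac12$. For this reason, anisotropic stresses underlie many of the proposed `black hole mimickers' \cite{CardosoPani}.

We ask whether a body beyond Buchdahl's limit can be \emph{stable} if signals in its material travel no faster than light. Alho, Nat\'ario, Pani and Raposo \cite{ANPR22,ANPR24} investigated this question numerically for several families of elastic materials. We show that the answer is no for every elastic material. The comparison with their work and with other results is given in Section \ref{ss:results}, once the terms have been defined.

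\subsection{Static Balls and Dimensionless Variables}

By a \emph{static ball} we mean a solution of \eqref{e:TOV}, almost everywhere on $(0,R)$, such that $\rho,p_r,p_\perp$ are bounded, $p_r$ is locally Lipschitz on $(0,R]$, $\rho\ge0$, and $2m<r$ on $(0,R]$. Layers, density jumps and cavities are allowed. We write $h_r=\rho+p_r$ and $h_\perp=\rho+p_\perp$, and we set
\begin{equation}\label{e:variables}
\begin{gathered}
P=4\pi r^2p_r,\qquad P_\perp=4\pi r^2p_\perp,\qquad B=4\pi r^2h_r,\qquad H=4\pi r^2h_\perp,\\
z=\sqrt{1-\frac{2m}{r}},\qquad w=\frac1z\Big(\frac mr+P\Big),\qquad k=\frac wz.
\end{gathered}
\end{equation}
Then $0<z\le1$, and $(z,w)=(1,0)+O(r^2)$ at the center. Also,
\begin{equation}\label{e:wstar}
P=z\big(w-w_*(z)\big),\qquad\text{where}\quad w_*(z)=\frac{1-z^2}{2z}.
\end{equation}
A dot always denotes the \emph{spatial} derivative $rz\frac{\mathrm d}{\mathrm dr}$. The system \eqref{e:TOV} gives
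\begin{equation}\label{e:zw}
\begin{gathered}
\dot N=wN,\qquad \dot P=2zP_\perp-Bw,\\
\dot z=zw-B,\qquad \dot w=2H-B+zw-w^2-1+z^2.
\end{gathered}
\end{equation}

\subsection{Constitutive Assumptions}\label{ss:constitutive}

We use the standard relativistic theory of elasticity \cite{CarterQuintana,BeigSchmidt}. A motion is described by the map $\phi$ that sends an event to the material point present there. The energy density is a function $\hrho$ of the material point and of the matrix $\gamma^{AB}=g^{\alpha\beta}\partial_\alpha\phi^A\partial_\beta\phi^B$, and the stress-energy tensor is
\begin{equation}\label{e:T}
T_{\alpha\beta}=2\frac{\partial\hrho}{\partial\gamma^{AB}}\,\partial_\alpha\phi^A\partial_\beta\phi^B-\hrho\,g_{\alpha\beta}.
\end{equation}
We label material points by their equilibrium positions. We refer $\gamma$ to a frame $e_1,e_2,e_3$ that is orthonormal in equilibrium, with $e_1$ radial. The equilibrium is then the state $\gamma=I$, which need not be stress-free.

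\begin{definition}
A static ball is \emph{elastic} if its stress-energy tensor is given by \eqref{e:T} for a function $\hrho(r,\gamma)$ that is $C^2$ in $\gamma$ near $I$ and invariant under rotations about $e_1$. Thus
\[
\hrho(r,I)=\rho,\qquad 2D_\gamma\hrho(r,I)=h:=\diag(h_r,h_\perp,h_\perp).
\]
We require the quadratic form $C(E)=4D^2_\gamma\hrho(r,I)[E,E]$, defined on symmetric matrices $E$, to be bounded and measurable in $r$.
\end{definition}

To find the wave speeds, put $\phi=x+\psi$ in the local rest frame. Then $\gamma=(I+D\psi)(I+D\psi)^T-\psi_t\otimes\psi_t$, and the quadratic part of the Lagrangian $-\hrho$ is
\[
\tfrac12\Big(h(\psi_t,\psi_t)-\sum_ih(\partial_i\psi,\partial_i\psi)-C(\sym D\psi)\Big).
\]
Write $v\odot n=\frac12(v\otimes n+n\otimes v)$. When $h>0$, the squared wave speeds in the direction of a unit vector $n$ are the critical values of $v\mapsto1+C(v\odot n)/h(v,v)$. The following condition says that all of them lie in $[0,1]$.

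\begin{definition}
An elastic ball is \emph{causal} if, for almost every $r$,
\begin{equation}\label{e:causal}
-h(v,v)|n|^2\le C(v\odot n)\le0\qquad\text{for all }v,n\in\mathbb R^3.
\end{equation}
\end{definition}

Condition \eqref{e:causal} is imposed only at the equilibrium state. It implies $B,H\ge0$.

\begin{remark}[Fluids and de Sitter cores]
For a perfect fluid with sound speed $c_s$, we have $C(v\odot n)=(\rho+p)\big(c_s^2(v\cdot n)^2-|v|^2|n|^2\big)$. When $\rho+p>0$, condition \eqref{e:causal} therefore reduces to $0\le c_s^2\le1$. The case where $\hrho$ is constant, so that $h=0$ and $C=0$, is also included. It describes a vacuum region or the de Sitter core of a gravastar.
\end{remark}

\subsection{The Equation of Radial Motion}

Suppose that the material sphere at radius $r$ is displaced to $r(1+b)$, with $b$ small. Its tangential strain is $b$. We will see that its proper radial strain is
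\begin{equation}\label{e:a}
a=rb'+(1-k)b,\qquad\text{that is,}\qquad \dot b=za-(z-w)b.
\end{equation}
Define
\begin{equation}\label{e:qV}
\begin{aligned}
q(a,b)&=Ba^2-4Hab+4\pi r^2C\big(\diag(a,b,b)\big),\\
V&=2H(z-2w)-\frac Bz\big(1+(z-w)^2\big).
\end{aligned}
\end{equation}
On the Hilbert space $\cX$ with norm $\|b\|_{\cX}^2=\int_0^Rr^2(b^2+r^2b'^2)\dd r$, consider the quadratic forms
\begin{equation}\label{e:energy}
\cE[b]=\int_0^R\big(zq(a,b)+Vb^2\big)\frac N{z^2}\dd r,
\qquad
\cI[b]=\int_0^R\frac{Br^2}{Nz^3}\,b^2\dd r.
\end{equation}
We call a causal ball \emph{nondegenerate} if $h_r+C(e_1\otimes e_1)$ has a positive lower bound and if $h$ and $C$ tend to isotropic limits as $r\to0$. The following is proved in Section \ref{s:derivation}.

\begin{proposition}\label{p:motion}
Linearized radial motions of an elastic ball with a free surface are governed by the Lagrangian $\frac12\cI[b_t]-\frac12\cE[b]$. If the ball is causal and nondegenerate, then $\Lambda=\inf_{b\ne0}\cE[b]/\cI[b]$ is attained at some $b_0\in\cX$. In particular, if $\cE$ takes a negative value, then $e^{t\sqrt{-\Lambda}}\,b_0$ is an exponentially growing linearized motion.
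\end{proposition}

This is Chandrasekhar's variational principle \cite{Chandrasekhar}. The corresponding Sturm--Liouville theory for elastic stars is due to Karlovini, Samuelsson and Zarroug \cite{KSZ}. We include a derivation because we need the particular form \eqref{e:energy}.

\begin{definition}
An elastic ball is \emph{radially stable} if $\cE[b]\ge0$ for every $b\in\cX$.
\end{definition}

\subsection{Main Results and Relation to Earlier Work}\label{ss:results}

\begin{theorem}\label{t:main}
Consider a causal, radially stable elastic ball of mass $M$ and radius $R$.
\begin{enumerate}
\item[(i)] It satisfies $M/R<\frac49$.
\item[(ii)] If $p_r\ge0$, it satisfies $M/R<\frac7{16}$.
\end{enumerate}
In particular, every nondegenerate causal elastic ball with $M/R\ge\frac49$ has an exponentially growing radial mode.
\end{theorem}

We do not claim that the constants $\frac49=0.444\ldots$ and $\frac7{16}=0.4375$ are optimal, but there is little room to lower them.

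\begin{theorem}\label{t:example}
There is a nondegenerate causal elastic ball with $0\le p_r,p_\perp\le\rho$, with $\Lambda>0$, and with $M/R>0.433$.
\end{theorem}

Most extensions of Buchdahl's theorem use only the static equations together with inequalities on the stresses. Guven and \'O Murchadha \cite{GOM} obtained $\frac49$ for decreasing density and $p_\perp\le p_r$. Andr\'easson \cite{Andreasson} proved the sharp bound $2m/r\le1-(1+2\Omega)^{-2}$ when $p_r\ge0$ and $p_r+2p_\perp\le\Omega\rho$. This gives $\frac49$ for $\Omega=1$, a condition that stiff causal matter violates. Under the dominant energy condition and with nonnegative pressures, Karageorgis and Stalker \cite{KS} found the sharp bound $m/r\lesssim0.48$. Energy conditions alone therefore do not give Theorem \ref{t:main}.

Bounds that use causality and stability have been available for special kinds of matter. For perfect fluids the accepted value is $M/R\lesssim0.354$; see \cite{Lindblom,UV}. For a thin fluid shell around a flat interior the threshold is $M/R\approx0.422$; see Idrissov \cite{Idrissov} and the earlier analysis of Brady, Louko and Poisson \cite{BLP}. Luz and Carloni \cite{LC} computed a threshold for a family of anisotropic solutions, and they stress that it depends on the model of anisotropy. Macedo and Pani \cite{MP} found a nonradial instability of very compact thin-shell gravastars, leaving open the case of thick shells and continuous profiles. Theorem \ref{t:main}(i) shows that the latter already fail to be radially stable when $M/R\ge\frac49$, if they are made of causal elastic matter.

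The closest work is that of Alho, Nat\'ario, Pani and Raposo \cite{ANPR22,ANPR24}. For homogeneous isotropic materials whose longitudinal speeds equal $1$, they numerically found admissible stars with $M/R$ up to $0.462$, beyond Buchdahl's limit. They found radially stable ones only up to $0.389$, and they conjectured that bounds of this kind hold for elastic matter in general. As far as we know, Theorem \ref{t:main} is the first bound on stable elastic stars that is independent of the material. Theorem \ref{t:example} shows that the value $0.389$ does not extend to all elastic matter. Our example is inhomogeneous and anisotropic, so it does not bear on the best constant for homogeneous isotropic materials. We make no claim about its nonradial stability.

\begin{remark}
In \cite{ANPR22}, causality is tested on waves that travel radially or tangentially. Condition \eqref{e:causal} also concerns oblique waves, as hyperbolicity and causality of the equations require. In our generality the oblique directions cannot be dropped; see Remark \ref{r:oblique}.
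\end{remark}

We prove Theorem \ref{t:main} by constructing a displacement of negative energy. It is homologous near the center, meaning that $a=b$. Further out, the ratio $a/b$ is prescribed as a function of the local values of $(z,w)$. The energy accumulated up to radius $r$ is then controlled by a barrier over the $(z,w)$-plane, and the unknown material functions drop out of the comparison. The use of such a plane for the static equations goes back to Bondi \cite{Bondi} and was developed in \cite{KS}. Here we add the second variation as a third variable.

\section{Derivation of the Equation of Radial Motion}\label{s:derivation}

\subsection{Comoving Formulation}

Label each material sphere by its equilibrium radius $X$, and write the metric as $-N^2\mathrm dt^2+L^2\mathrm dX^2+r^2\mathrm d\Omega^2$. With $U=r_t/N$, the Einstein equations take the Misner--Sharp form (\cite{MS}; for anisotropic stresses see \cite[Appendix B]{ANPR24}):
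\begin{equation}\label{e:MS}
\begin{gathered}
m_t=-4\pi r^2p_r\,r_t,\qquad m_X=4\pi r^2\rho\,r_X,\qquad \Big(\frac{r_X}L\Big)^2=1+U^2-\frac{2m}r,\\
\frac{U_t}N=\frac{r_XN_X}{L^2N}-\frac m{r^2}-4\pi rp_r,\qquad
h_r\frac{N_X}N=-\partial_Xp_r+2(p_\perp-p_r)\frac{r_X}r.
\end{gathered}
\end{equation}
We keep the notation \eqref{e:variables} and let the dot stand for $\frac rL\partial_X$. Up to terms quadratic in the perturbation, we have $r_X/L=z$, and the last two equations combine to give
\begin{equation}\label{e:force}
\frac{Br}{zN}\,U_t=-\big(\dot P-2zP_\perp+Bw\big).
\end{equation}

\subsection{Linearization}

Let $\delta$ denote the first variation at fixed $X$, so that $\delta r=rb$. We compute in a region where the equilibrium is smooth.

\subsubsection{The Strains}
The first equation of \eqref{e:MS} gives $\delta m=-Prb+\eta(X)$. With the formula for $\delta\rho$ below, the second equation reduces to $\eta'=-B\eta/(rz^2)$. Since $\eta(0)=0$, we get $\eta=0$. Hence $\delta(m/r)=-zwb$ and $\delta z=wb$. Varying $L=r_X/z$ shows that $a=\delta L/L$ is given by \eqref{e:a}.

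\subsubsection{The Stresses}
We have $\delta\gamma=-2\diag(a,b,b)$, and so $\delta\rho=-h_ra-2h_\perp b$. By \eqref{e:T}, the principal pressures are $p_i=2\gamma^{ii}\,\partial\hrho/\partial\gamma^{ii}-\hrho$, with no summation. Set $\sigma_1=\frac12\partial_aq$ and $\sigma_2=\frac14\partial_bq$, so that $q=a\sigma_1+2b\sigma_2$. Differentiating the formula for $p_i$ gives
\[
4\pi r^2\,\delta p_r=-\sigma_1,\qquad 4\pi r^2\,\delta p_\perp=-\sigma_2-(H-B)a.
\]
It follows that
\begin{align*}
\delta P&=2Pb-\sigma_1,& \delta P_\perp&=2P_\perp b-\sigma_2-(H-B)a,\\
\delta B&=2(B-H)b-Ba-\sigma_1,& z\,\delta w&=(2P-zw-w^2)b-\sigma_1,
\end{align*}
and $\delta(\dot P)=(b-a)\dot P+(\delta P)^{\displaystyle\cdot}=(3b-a)\dot P+2P\dot b-\dot\sigma_1$.

\subsubsection{The Force Balance}
Insert these expressions into $\delta(\dot P-2zP_\perp+Bw)$, and use \eqref{e:zw}, \eqref{e:a} and $P_\perp-P=H-B$. Apart from the terms containing $\sigma_1$ and $\sigma_2$, the coefficient of $a$ is
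\[
-\dot P+2zP+2z(H-B)-Bw=0,
\]
and the coefficient of $b$ is
\[
3\dot P-2(z-w)P-(2w+4z)P_\perp+2w(B-H)+\frac Bz(2P-zw-w^2)=V.
\]
The linearization of \eqref{e:force} is therefore
\begin{equation}\label{e:pulsation}
\frac{Br^2}{zN^2}\,b_{tt}=\dot\sigma_1+\Big(w+\frac Bz\Big)\sigma_1-2z\sigma_2-Vb.
\end{equation}

\subsubsection{Boundary Conditions and the Energy}
The free surface condition is $\sigma_1(R)=0$. Across an interface, $b$ and $\sigma_1$ are continuous. Introduce the weight
\begin{equation}\label{e:omega}
\omega=\frac{rN}z,\qquad\text{which satisfies}\qquad\dot\omega=\Big(z+\frac Bz\Big)\omega.
\end{equation}
If $\tilde b$ is a test function with radial strain $\tilde a$, then $(\omega\tilde b)^{\displaystyle\cdot}=\omega\big(z\tilde a+(w+B/z)\tilde b\big)$. Multiply \eqref{e:pulsation} by $\omega\tilde b$ and integrate by parts against $\mathrm dr/(rz)$. This gives
\[
\int_0^R\frac{Br^2}{Nz^3}\,b_{tt}\tilde b\dd r=-\int_0^R\big(z\sigma_1\tilde a+2z\sigma_2\tilde b+Vb\tilde b\big)\frac N{z^2}\dd r,
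\]
which is the Euler--Lagrange equation of $\frac12\cI[b_t]-\frac12\cE[b]$. This weak form contains the surface and interface conditions, and it is the meaning we give to the linearized equation when the coefficients are only bounded.

\subsection{The Lowest Mode}

Assume that the ball is causal and nondegenerate. At the center, $h\to h_0I$ and $C(E)\to\lambda_0(\tr E)^2+2\mu_0|E|^2$, with $A_0=h_0+\lambda_0+2\mu_0>0$. Hence $V=o(r^2)$, and
\[
\frac{q(a,b)}{4\pi r^2}\longrightarrow A_0(a+2b)^2-4(h_0+\mu_0)(2ab+b^2).
\]
Since $a=rb'+b+O(r^2)b$, the integrand of $\cE$ near $r=0$ is
\[
4\pi N(0)A_0\,r^4b'^2+\mathrm{const}\cdot(r^3b^2)'+o(1)\,r^2(b^2+r^2b'^2).
\]
For $b\in\cX$, both $(r^3b^2)'$ and $r^2b^2$ are integrable, so $r^3b^2\to0$ at the center. We also have Hardy's inequality
\[
\int_0^{r_0}r^2b^2\dd r\le\frac49\int_0^{r_0}r^4b'^2\dd r+\frac23r_0^3\,b(r_0)^2.
\]
Fix a small $r_0$. On $[r_0,R]$ the coefficient of $b'^2$ in $\cE$ and the weight in $\cI$ have positive lower bounds, and $b(r_0)^2$ is controlled by interpolation. Consequently $\cE+\nu\cI$ is coercive on $\cX$ for large $\nu$. The form $\cI$ is equivalent to $\int_0^Rr^4b^2\dd r$, which is compact on $\cX$. The direct method gives a minimizer $b_0$, and Proposition \ref{p:motion} follows.

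\section{Proof of Theorem \ref{t:main}}\label{s:proof}

In Section \ref{ss:causal}, we use causality to bound the form $q$. In Section \ref{ss:identity}, we introduce a quantity $G$ that measures the energy accumulated inside radius $r$. Section \ref{ss:comparison} gives conditions under which $G$ stays below a barrier, and Sections \ref{ss:barrier1} and \ref{ss:barrier2} provide the two barriers we need. In Section \ref{ss:BC}, we use the boundary condition to conclude that the total energy is negative. Throughout, the ball is causal.

\subsection{A Consequence of Causality}\label{ss:causal}

\begin{lemma}\label{l:causal}
If $0\le\mu\le\theta$, then
\begin{equation}\label{e:qbound}
q(\theta,1)-4H\le(\theta^2+4\theta+4\mu)B-4\mu H.
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\diag(\theta,1,1)$, $E'=\diag(0,1,-1)$ and $n=(\sqrt\theta,\sqrt2,0)$. Then
\[
n\otimes n=E+E'+2\sqrt{2\theta}\;e_1\odot e_2.
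\]
The rotation by $\pi$ about $e_1$ fixes $E$ and $E'$ and reverses the sign of $e_1\odot e_2$. The rotation by $\pi/2$ fixes $E$ and reverses the sign of $E'$. Since $C$ is invariant under these rotations, the cross terms vanish:
\[
C(E)=C(n\otimes n)-C(E')-8\theta\,C(e_1\odot e_2).
\]
We apply \eqref{e:causal} to each term on the right. First, $C(n\otimes n)\le0$. Next, $E'=(e_2+e_3)\odot(e_2-e_3)$, so $-C(E')\le4h_\perp$. Finally, either $e_1$ or $e_2$ may play the role of $v$, so $-C(e_1\odot e_2)\le\min\{h_r,h_\perp\}$. Therefore
\[
q(\theta,1)-4H\le B\theta^2-4H\theta+8\theta\min\{B,H\}.
\]
It remains to use $2\theta\min\{B,H\}\le(\theta+\mu)B+(\theta-\mu)H$.
\end{proof}

\subsection{An Identity for the Energy}\label{ss:identity}

To a locally Lipschitz function $S$ on $(0,R]$ we associate
\begin{equation}\label{e:G}
G=\frac{S+1+(z-w)(2z-w)}z,\qquad F=(z-3w)G+2-5(z-w)^2.
\end{equation}
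The next lemma is a version of the classical Riccati transformation of a second variation. The point of passing from $S$ to $G$ is that it removes the potential $V$.

\begin{lemma}\label{l:identity}
Almost everywhere,
\begin{equation}\label{e:SG}
z(\dot G-F)=\dot S-\Big(z-2w-\frac Bz\Big)S-V-4zH.
\end{equation}
Moreover, for every $b\in\cX$,
\begin{equation}\label{e:picone}
\big(zq+Vb^2\big)\frac N{z^2}=(\omega Sb^2)'+\frac Nz\Big[q(a,b)-4Hb^2-2Sab-(\dot G-F)b^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{e:G} gives $z\dot G-\dot S=(4z-3w-G)\dot z+(2w-3z)\dot w$. Substitute \eqref{e:zw} on the right. The coefficient of $H$ is $4w-6z=-2(z-2w)-4z$. The coefficient of $B$ is
\[
G-(z-w)=\frac{S+1+(z-w)^2}z.
\]
The remaining terms are
\[
(4z-3w-G)zw+(2w-3z)(zw-w^2-1+z^2)=zF-(z-2w)S.
\]
This proves \eqref{e:SG}. Next, \eqref{e:a} and \eqref{e:omega} give
\[
(\omega Sb^2)^{\displaystyle\cdot}=\omega\Big[\dot Sb^2-\Big(z-2w-\frac Bz\Big)Sb^2+2zSab\Big].
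\]
Dividing by $rz$ and using \eqref{e:SG} yields \eqref{e:picone}.
\end{proof}

\subsection{The Comparison Argument}\label{ss:comparison}

Let $g$ be a continuous, piecewise affine function on $(0,1]$, and put $\alpha=-g'$, taking the left derivative at corners. Let $\mu$ be one of the two functions
\begin{equation}\label{e:mu}
\mu=\frac{(8-9z-3w)_+}{3z}\qquad\text{or}\qquad\mu\equiv0.
\end{equation}
Our barriers have the form $\Gamma(z,w)=g(z)+z\mu^2$. For either choice of $\mu$,
\begin{equation}\label{e:dGamma}
\partial_z\Gamma=-(\alpha+6\mu+\mu^2),\qquad\partial_w\Gamma=-2\mu.
\end{equation}
Given a Borel function $\beta(z,w)$ with values in $[0,1]$, we set $\theta=\beta+\mu$ and
\begin{equation}\label{e:residual}
\begin{aligned}
\cR={}&(z-3w)\Gamma+2-5(z-w)^2-2\theta\big[z\Gamma-1-(z-w)(2z-w)\big]\\
&+(\alpha+6\mu+\mu^2)zw+2\mu(zw-w^2-1+z^2).
\end{aligned}
\end{equation}
This is a function of $(z,w)$ only; it does not involve the material.

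\begin{lemma}\label{l:comparison}
Suppose that $g(1)>3$, that $\beta=1$ near $(1,0)$, and that
\begin{equation}\label{e:conditions}
\beta^2+4\beta+2\beta\mu\le\alpha\qquad\text{and}\qquad\cR\le0
\end{equation}
at every point $(z(r),w(r))$. Then there exist a positive function $b\in\cX$ and a function $S$ such that $\cE[b]=(\omega b^2S)(R)$ and $G<\Gamma(z,w)$ on $(0,R]$.
\end{lemma}

\begin{proof}
Regard $\theta$ as a function of $r$. It is bounded and measurable, and it equals $1$ near $r=0$. Let
\[
b(r)=\exp\int_0^r\big(\theta-1+k\big)\frac{\mathrm dr'}{r'}.
\]
Since $k=O(r^2)$, the function $b$ is positive and Lipschitz. By \eqref{e:a}, $a=\theta b$. Define $S$ by
\[
(\omega b^2S)(r)=\int_0^r\big(zq+Vb^2\big)\frac N{z^2}\dd r'.
\]
The integrand is $O(r'^2)$, so $S=O(r^2)$ and $G\to3$ at the center. As $\Gamma(1,0)=g(1)>3$, we have $G<\Gamma$ for small $r$.

The bracket in \eqref{e:picone} vanishes by construction. Together with Lemma \ref{l:causal}, this gives
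\[
\dot G=F-2\theta S+q(\theta,1)-4H\le F-2\theta S+(\theta^2+4\theta+4\mu)B-4\mu H.
\]
On the other hand, \eqref{e:zw} and \eqref{e:dGamma} give
\[
-\dot\Gamma=(\alpha+6\mu+\mu^2)(zw-B)+2\mu\big(2H-B+zw-w^2-1+z^2\big).
\]
The corners of $g$ cause no difficulty, because $\dot z=0$ almost everywhere on each level set of $z$. When the two lines are added, the terms in $H$ cancel, and we obtain
\[
(G-\Gamma)^{\displaystyle\cdot}\le\big((1-2\theta)z-3w\big)(G-\Gamma)+\cR+(\beta^2+4\beta+2\beta\mu-\alpha)B.
\]
The last two terms are nonpositive, by \eqref{e:conditions} and $B\ge0$. Gr\"onwall's inequality shows that $G-\Gamma$ remains negative up to and including $r=R$.
\end{proof}

\subsection{The Barrier for Arbitrary Pressures}\label{ss:barrier1}

We take the first choice in \eqref{e:mu} and use the coordinates
\[
s=3z-2\in(-2,1],\qquad\xi=8-9z-3w\in\mathbb R,\qquad\text{so that}\quad\mu=\frac{\xi_+}{s+2}.
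\]
Let
\begin{equation}\label{e:g1}
g=\frac{14-f}3,\qquad f=\max\Big\{0,\;4s-\frac12,\;6s-\frac54\Big\}.
\end{equation}
Then $g(1)=\frac{37}{12}>3$. The slope $\alpha$ equals $0$, $4$ and $6$ for $s$ in $(-2,\frac18]$, $(\frac18,\frac38]$ and $(\frac38,1]$, respectively. Set
\[
\beta=\begin{cases}
0&\text{if }s\le\frac18\text{ or }\mu>1,\\
1&\text{if }s>\frac38\text{ and }\mu\le\frac12,\\
\frac12&\text{otherwise.}
\end{cases}
\]
Then $\beta=1$ near $(z,w)=(1,0)$, and the first inequality in \eqref{e:conditions} holds. We claim that $\cR<0$ for all $s$ and $\xi$.

We have $3w=2-3s-\xi$, $3(z-w)=4s+\xi$ and $3(2z-w)=5s+2+\xi$. Substituting into \eqref{e:residual} gives
\begin{equation}\label{e:9R}
9\cR=\begin{cases}
c_0+(s+2)(c_1\mu-16\mu^2),&\xi\ge0,\\
c_0+(c_1+12-2f)\,\xi-(5-2\beta)\,\xi^2,&\xi\le0,
\end{cases}
\end{equation}
where
\begin{align*}
c_1&=30-40s-f-\alpha(s+2)+2\beta(9s+2),\\
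c_0&=-38+140s-80s^2-(10s-4)f+\alpha(s+2)(2-3s)\\
&\qquad-2\beta\big(19+6s-20s^2-(s+2)f\big).
\end{align*}
In particular,
\begin{equation}\label{e:max}
9\cR\le c_0+\frac{s+2}{64}(c_1)_+^2\qquad\text{if }\xi\ge0\text{ or }c_1+12-2f\ge0.
\end{equation}
There are five cases. The decimal coefficients below are exact.

\subsubsection{The case $s\le\frac18$}
Here $f=\alpha=\beta=0$ and $c_1=30-40s>0$. Since $s+2\le\frac{17}8$, \eqref{e:max} gives
\[
9\cR\le c_0+\tfrac{17}{512}c_1^2=-\tfrac{215}8s^2+\tfrac{965}{16}s-\tfrac{1039}{128}\le\tfrac{965-1039}{128}<0.
\]

\subsubsection{The case $\frac18<s\le\frac38$, $\mu\le1$}
Here $\beta=\frac12$, $f\le1$, and
\[
c_1=24.5-39s>0,\qquad c_0=-108s^2+146.5s-44.
\]
Since $\frac{s+2}{64}\le\frac1{25}$, \eqref{e:max} gives $9\cR\le-47.16s^2+70.06s-19.99$. The right side is increasing on this interval and is less than $-0.3$ at $s=\frac38$.

\subsubsection{The case $s>\frac38$, $\mu\le\frac12$}
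Here $\beta=1$, and
\[
c_1=34\big(\tfrac{93}{136}-s\big),\qquad c_0=-106s^2+162s-62=-106\big(\tfrac{81}{106}-s\big)^2-\tfrac{11}{106}.
\]
Since $\frac3{64}\cdot34^2<106$ and $\frac{93}{136}<\frac{81}{106}$, the right side of \eqref{e:max} is negative. It remains to consider $\xi<0$ when $c_1+12-2f=37.75-46s$ is negative. Then \eqref{e:9R} gives
\[
9\cR\le c_0+\tfrac1{12}(46s-37.75)^2.
\]
The right side is convex in $s$. It equals $c_0<0$ when $46s=37.75$, and it equals $-6+\frac1{12}(8.25)^2<0$ when $s=1$. It is therefore negative in between.

\subsubsection{The case $s>\frac38$, $\frac12<\mu\le1$}
Here $\beta=\frac12$, and
\[
c_1=21.25-43s<16,\qquad c_0=-132s^2+157.25s-40.5.
\]
The first line of \eqref{e:9R} is thus decreasing in $\mu$ for $\mu\ge\frac12$. Its value at $\mu=\frac12$ is $-153.5s^2+120.875s-27.25$, which has negative discriminant.

\subsubsection{The case $s>\frac18$, $\mu>1$}
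Here $\beta=0$ and $c_1<32$, so the first line of \eqref{e:9R} is at most its value at $\mu=1$:
\[
9\cR\le-10+74s-120s^2+(2-11s)f-4\alpha s(s+2).
\]
Since $0\le f\le6s$, we have $(2-11s)f\le4s$. Since $\alpha\ge4$, we have $4\alpha s(s+2)\ge32s$. Hence $9\cR\le-10+46s-120s^2<0$.

This proves the claim. Lemma \ref{l:comparison} therefore applies, with the barrier \eqref{e:g1}, to every causal ball.

\subsection{The Barrier for Nonnegative Radial Pressure}\label{ss:barrier2}

Assume that $p_r\ge0$. By \eqref{e:wstar}, $w\ge w_*(z)\ge1-z$, and $w_*$ is decreasing. We take $\mu\equiv0$ and
\begin{equation}\label{e:g2}
g(z)=10^{-3}+\min\Big\{8-5z,\;\frac{23-9z}4,\;4.15\Big\}.
\end{equation}
Let $\beta$ equal $1$, $\frac12$ and $0$ for $z$ in $(\frac9{11},1]$, $(\frac{32}{45},\frac9{11}]$ and $(0,\frac{32}{45}]$, respectively. Then $g(1)>3$, $\alpha=\beta^2+4\beta$, and
\[
\cR=\big((1-2\beta)z-3w\big)g+2+2\beta+(4\beta-5)z^2+(10-2\beta+\beta^2)zw-(5-2\beta)w^2.
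\]
On the first two intervals, the coefficient of $g$ is nonpositive, so the constant $10^{-3}$ may be dropped. On the first interval, $w\ge1-z$ gives
\[
\cR\le4(1-z)^2-24w(1-z)-3w^2\le0.
\]
On the second, we use $1-z^2\le2zw$ and $w\ge w_*(\frac9{11})=\frac{20}{99}$ to get
\[
\cR\le w\big(22z-\tfrac{69}4-4w\big)\le w\big(\tfrac34-\tfrac{80}{99}\big)<0.
\]
On the third, $z\le0.712$ and $w\ge w_*(\frac{32}{45})=\frac{1001}{2880}\ge0.347$. In this quadrant, $\cR=4.151(z-3w)+2-5(z-w)^2$ is increasing in $z$ and decreasing in $w$. Thus
\[
\cR\le-4.151\cdot0.329+2-5\cdot(0.365)^2<0.
\]
So Lemma \ref{l:comparison} applies with the barrier \eqref{e:g2}.

\subsection{The Boundary Condition}\label{ss:BC}

Let $y=z(R)=\sqrt{1-2M/R}$. The condition $p_r(R)=0$ says that $w(R)=w_*(y)$. Wherever $w=w_*(z)$, the definition \eqref{e:G} becomes
\begin{equation}\label{e:Phi}
G=\frac Sz+\Phi(z),\qquad\Phi(z)=\frac{15z^4-4z^2+1}{4z^3}.
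\end{equation}
Since $\Phi'(z)=(5z^2+3)(3z^2-1)/(4z^4)$, the function $\Phi$ is decreasing for $z^2\le\frac13$.

Now let the ball be radially stable. Then the function $S$ of Lemma \ref{l:comparison} satisfies $S(R)\ge0$, and hence
\begin{equation}\label{e:final}
\Phi(y)\le G(R)<\Gamma\big(y,w_*(y)\big).
\end{equation}

\subsubsection{Proof of (i)}
Suppose that $M/R\ge\frac49$, that is, $y\le\frac13$. Then $\Phi(y)\ge\Phi(\frac13)=5$. For the barrier of Section \ref{ss:barrier1}, we have
\[
3y-\big(8-9y-3w_*(y)\big)=\frac{(1-3y)(3-7y)}{2y}\ge0,
\]
so $\mu\le1$ at the surface. Thus $\Gamma(y,w_*(y))\le\frac{14}3+y\le5$, which contradicts \eqref{e:final}.

\subsubsection{Proof of (ii)}
Suppose that $p_r\ge0$ and $M/R\ge\frac7{16}$, that is, $y^2\le\frac18$. Then $\Phi(y)\ge\frac{47}{32}\sqrt8>4.154$. The barrier of Section \ref{ss:barrier2} never exceeds $4.151$, and \eqref{e:final} is again contradicted.

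The last assertion of Theorem \ref{t:main} follows from (i) and Proposition \ref{p:motion}. \qed

\section{Proof of Theorem \ref{t:example}}\label{s:example}

We surround a core with vanishing radial pressure by a thin, dense crust. We then choose a stiff causal material for this equilibrium and prove stability with the identity \eqref{e:picone}.

\subsection{The Equilibrium}\label{ss:equilibrium}

On $[0,1]$ we take Florides's solution \cite{Florides} with $m=\frac7{32}r^3$ and $p_r=0$. In this region,
\begin{equation}\label{e:core}
B=\tfrac{21}{32}r^2=3kz^2,\qquad z^{-2}=1+2k,\qquad rk'=2k(1+2k),\qquad H=B\big(1+\tfrac k2\big),
\end{equation}
and $p_\perp=\frac12k\rho$. At $r=1$ we have $z=\frac34$ and $k=\frac7{18}$.

Fix $y=0.366$ and a small $\varepsilon>0$, and let $R=e^{\varepsilon(3/4-y)}$. On $[1,R]$ put $z=\frac34-\varepsilon^{-1}\log r$. Let $w$ be the affine function of $z$ that agrees with $w_*$ at $z=\frac34$ and at $z=y$. Its slope is $-\lambda$, where
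\[
\lambda=\frac12\Big(1+\frac4{3y}\Big)\in(1,3).
\]
These choices determine $m$ and $p_r$ through \eqref{e:variables}, and then $\rho$, $N$ and $p_\perp$ through \eqref{e:TOV}. Since $w_*$ is convex, \eqref{e:wstar} shows that $P\ge0$, with $P=0$ at $r=1$ and $r=R$. As $\varepsilon\to0$, we have $P=O(1)$, while $\dot z=-z/\varepsilon$ and \eqref{e:zw} give
\[
B=\frac z\varepsilon+O(1),\qquad H=\frac{1+\lambda}2\cdot\frac z\varepsilon+O(1),\qquad P_\perp=\frac{\lambda-1}2\cdot\frac z\varepsilon+O(1).
\]
For small $\varepsilon$ we have therefore obtained a static ball with $\inf\rho>0$ and
\[
0\le p_r,p_\perp\le\rho,\qquad B\le H\le2B,\qquad\frac MR=\frac{1-y^2}2>0.433.
\]

\subsection{The Material}

Let $c=2B$ in the core and $c=H$ in the crust. Define
\begin{equation}\label{e:material}
4\pi r^2C(E)=2c\big(E_{11}E_{22}-E_{12}^2+E_{11}E_{33}-E_{13}^2\big)+4H\big(E_{22}E_{33}-E_{23}^2\big)
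\end{equation}
and $\hrho(r,\gamma)=\rho+\frac12\tr\big(h(\gamma-I)\big)+\frac18C(\gamma-I)$. This is an anisotropic version of the rigid materials of \cite{KS3,Natario}. With $\zeta=v\times n$, we have
\[
-4\pi r^2C(v\odot n)=\frac c2(\zeta_2^2+\zeta_3^2)+H\zeta_1^2.
\]
This is nonnegative. Since $c\le2B\le2H$, it is at most
\[
B|\zeta|^2+(H-B)\zeta_1^2\le\big(Bv_1^2+H(v_2^2+v_3^2)\big)|n|^2.
\]
So the ball is causal. It is also nondegenerate, because $C(e_1\otimes e_1)=0$ and $H/B\to1$ at the center. Finally,
\[
q(a,b)=Ba^2+4Kab+4Hb^2,
\]
where $K=c-H$ equals $B(1-\frac k2)$ in the core and $0$ in the crust.

\subsection{Stability}

It suffices to find a Lipschitz function $S=O(r^2)$ such that
\begin{equation}\label{e:sub}
\dot G\le F-\frac{(S-2K)^2}B\qquad\text{and}\qquad S(R)>0.
\end{equation}
Indeed, integrating \eqref{e:picone} then gives
\[
\cE[b]\ge(\omega Sb^2)(R)+\int_0^R\frac N{zB}\big(Ba+(2K-S)b\big)^2\dd r,\qquad b\in\cX.
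\]
If the right side vanishes, then $b$ solves a linear first order equation with $b(R)=0$, so $b=0$. Since $\Lambda$ is attained, it follows that $\Lambda>0$.

\subsubsection{The Core}
Take $S=Bu(k)$ with $u(k)=\frac{15-6k}{5+4k}$. By \eqref{e:core}, $V/z+4H=B(4-k-3k^2)$. Using \eqref{e:SG}, we find
\begin{align*}
\frac1B\Big(\dot G-F+\frac{(S-2K)^2}B\Big)&=2k(1+2k)\frac{\mathrm du}{\mathrm dk}+(1+5k)u-4+k+3k^2+(u-2+k)^2\\
&=-\frac{k^2(62+56k-64k^2)}{(5+4k)^2}.
\end{align*}
This is nonpositive for $0\le k\le\frac7{18}$. At $r=1$ we have $S=\frac{21}{32}\cdot\frac{114}{59}$, so \eqref{e:Phi} gives
\[
G(1)=\frac{399}{236}+\frac{895}{432}>3.76.
\]

\subsubsection{The Crust}
We continue $G$ by solving $\dot G=F-S^2/B$, where $S$ and $F$ are expressed through $G$ by \eqref{e:G}. With $z$ as the independent variable, this reads
\[
\frac{\mathrm dG}{\mathrm dz}=-\frac\varepsilon z\Big(F-\frac{S^2}B\Big),\qquad y\le z\le\frac34.
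\]
The right side is $O(\varepsilon)$ while $G$ stays bounded. For small $\varepsilon$, the solution therefore exists on the whole interval, and $G(R)=G(1)+O(\varepsilon)>3.75$. Since $\Phi(0.366)<3.74$, \eqref{e:Phi} gives $S(R)>0$. This establishes \eqref{e:sub} and proves Theorem \ref{t:example}. \qed

\begin{remark}[Oblique waves are needed]\label{r:oblique}
Delete the terms $E_{12}^2$ and $E_{13}^2$ from \eqref{e:material}. Then \eqref{e:causal} holds whenever $n$ is radial or tangential, whatever the value of $c$, so $K$ may be chosen freely. Take a core with $p_r=0$, with $m=r^3/10$ on $[0,1]$ and $m=r/10$ on $[1,r_1]$. Let $S=O(r^2)$ be the positive solution of
\[
rS'=\big(1-2k-B/z^2\big)S+B(4-k-3k^2),
\]
and put $K=S/2$. By \eqref{e:SG}, the first relation in \eqref{e:sub} holds with equality. On $[1,r_1]$ we have $k=B/z^2=\frac18$, so $rS'\ge\frac58S$, and $G(r_1)\to\infty$ as $r_1\to\infty$. Choose $r_1$ with $G(r_1)>\Phi(0.3)$, and attach a thin crust as above, with $K=0$, running from $z=\sqrt{0.8}$ to $y=0.3$. Its slope again satisfies $1<\lambda<3$. The resulting ball is radially stable, has $0\le p_r,p_\perp\le\rho$, and has $M/R=0.455>\frac49$. Theorem \ref{t:main} therefore fails if \eqref{e:causal} is required only in the radial and tangential directions.
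\end{remark}

\end{document}
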